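\documentclass[leqno,a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Cor}[Thm]{\indent Corollary}
\newtheorem{Lemma}[Thm]{\indent Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newtheorem{Con}[Thm]{\indent Convention}
\newtheorem{Def}[Thm]{\indent Definition}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\FV}{\mathfrak{V}}
\newcommand{\Mgm}{M_{gm}}
\newcommand{\Mcgm}{M_{gm}^c}
\newcommand{\dMgm}{\partial M_{gm}}
\newcommand{\DM}{DM^{eff}_-(k)}
\newcommand{\DeffgM}{DM^{eff}_{gm}(k)}
\newcommand{\DgM}{DM_{gm}(k)}
\newcommand{\uC}{\underline{C}}
\newcommand{\RC}{\mathbf{R}C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\longto}{\longrightarrow}
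\newcommand{\isoto}{\stackrel{\sim}{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The boundary motive: a short proof of auto-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Wildeshaus proved that the boundary motive of a smooth scheme $X$
carries a canonical symmetric duality, compatible with Voevodsky's
duality between $\Mgm(X)$ and $\Mcgm(X)$. We give a short proof of this
theorem, with integral coefficients and under the original hypotheses.
It needs no compactification, no moving of cycles relative to a boundary,
and no motives over a base. It rests on the observation that Voevodsky's
pairing, restricted to $X \times X$, is given by a cycle which is itself
symmetric.
\end{abstract}

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
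14F42 (14C25, 19E15).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth scheme of pure dimension $n$ over a perfect field $k$
admitting resolution of singularities. Its boundary motive, introduced by
Wildeshaus \cite{W}, sits in an exact triangle
\begin{equation} \label{tri}
\dMgm(X) \stackrel{\alpha}{\longto} \Mgm(X) \stackrel{\beta}{\longto}
\Mcgm(X) \stackrel{\gamma}{\longto} \dMgm(X)[1] \; .
\end{equation}
The two middle terms are related by Voevodsky's isomorphism
\[
\mu_X : \Mcgm(X) \isoto \Mgm(X)^*(n)[2n] \; .
\]
The main structural result of \cite{W} is auto-duality
\cite[Thm.~6.1]{W}: $\mu_X$ extends canonically to an isomorphism between
(\ref{tri}) and its dual triangle, and the resulting duality on
$\dMgm(X)$ is symmetric. We give a new proof of this result
(Theorem~\ref{main}). \\

The difficulty lies in the words ``canonically'' and ``symmetric''. The
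pairing induced by $\mu_X$ on $\Mgm(X) \otimes \Mgm(X)$ is symmetric, but
to pass to the cone of $\beta$ one needs a preferred homotopy expressing
this symmetry. Now $\mu_X$ is defined by cycles on
$U \times X \times \BA^n$ which are equidimensional over a variable
scheme $U$. For $U = X$, the duality theorem of Friedlander and Voevodsky
allows us to drop this condition. The two factors $X$ then play the same
role, and the pairing is the cycle $\Delta \times \BA^n$, where $\Delta$
is the diagonal. This cycle is symmetric, so the preferred homotopy is
zero. \\

Let us compare with earlier work. The proof in \cite[Sect.~6]{W} chooses a
normal crossing compactification of $X$. It extends the theorem of
Friedlander and Voevodsky to cycles in good position with respect to a
closed sub-scheme, by going back to the Moving Lemma, and builds from this
a cycle class for relative motives. It then identifies the class of the
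diagonal with $\mu_X$, and checks independence of the compactification.
None of these steps is needed here. We do keep two ideas from \cite{W}:
symmetry should come from the diagonal, and the pairing should factor
through the amalgamated sum of $\Mcgm(X) \otimes \Mgm(X)$ and
$\Mgm(X) \otimes \Mcgm(X)$. Our complex $S$ corresponds to the complex
$\mathcal{L}'_*$ used there. The underlying algebra is in essence
Ranicki's boundary of a symmetric complex \cite{R}; see \cite{B} for a
version in triangulated categories where $2$ is invertible. \\

Two other approaches to duality have appeared since. Barbieri-Viale and
Kahn \cite{BK} use compactifications and Gysin morphisms to treat relative
motives, leaving the comparison with $\mu_X$ open. D\'eglise, Dubouloz and
{\O}stv{\ae}r \cite{DDO} express the boundary motive through the functor
$i^*j_*$ of a compactification, which makes Verdier duality available; see
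also \cite[Thm.~4.2.2]{DDO}. That route rests on the six operations and on
their comparison with Voevodsky's motives \cite{CD}, for which the
characteristic exponent is inverted. To obtain Theorem~\ref{main} from it,
one must still verify the symmetry, and the compatibility with $\mu_X$. \\

Section~\ref{1} fixes the notation. Section~\ref{2} recalls the
construction of $\mu_X$, and Section~\ref{3} contains the proof. We use no
result of \cite{W}. The results we quote from \cite{VSF} are those already
needed to define the terms of the theorem.


\section{Notations and conventions}
\label{1}

As in \cite{W}, a Roman numeral in a reference to \cite{VSF} indicates the
chapter. The field $k$ is perfect, and admits resolution of singularities
\cite[Def.~IV.3.4]{VSF}. Schemes are separated and of finite type over
$k$, and \emph{sheaf} means Nisnevich sheaf with transfers on smooth
schemes. \\

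For a scheme $Y$ and $r \ge 0$, the sections over $U$ of the sheaf
$z(Y,r) = z_{equi}(Y,r)$ are the cycles on $U \times Y$ whose components
are dominant and equidimensional of relative dimension $r$ over a
component of $U$. One puts $L^c(Y) := z(Y,0)$; the cycles finite over $U$
form the sub-sheaf $L(Y)$. The singular complex $\uC_* F$ of a sheaf $F$
has $U \mapsto F(U \times \Delta^q)$ in degree $-q$. \\

The functor $\RC$ from the derived category of bounded above complexes of
sheaves to $\DM$ is tensor triangulated, and inverts $F \to \uC_* F$
\cite[Sect.~V.3.2]{VSF}. We use the same letter for a complex and for its
image in $\DM$. The motives $\Mgm(Y)$, $\Mcgm(Y)$ and $\dMgm(Y)$ are by
definition the images of $L(Y)$, $L^c(Y)$ and $(L^c(Y)/L(Y))[-1]$. The
first two, and hence the third, lie in the full sub-category $\DeffgM$
\cite[Cor.~V.4.1.4, Cor.~V.4.1.6]{VSF}. The latter embeds into the rigid
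tensor triangulated category $\DgM$
\cite[Thm.~V.4.3.1, Thm.~V.4.3.7]{VSF}. \\

We fix a smooth scheme $X$ of pure dimension $n$, and put
\[
T := \uC_* L^c(\BA^n) \; .
\]
This complex represents $\BZ(n)[2n]$ \cite[Cor.~V.4.1.8]{VSF}. For
$A \in \DgM$, write $A^\vee := A^*(n)[2n]$. The symmetry of the tensor
product is denoted by $\tau$. A morphism $f: A \to B^\vee$ is the same as
a pairing $A \otimes B \to T$. Composing that pairing with $\tau$ gives
the pairing of $f^\vee : B \to A^\vee$.

\begin{Con} \label{signs}
(a)~For a short exact sequence of complexes $A' \to A \to A''$, let
$\partial: A''[-1] \to A'$ be the natural connecting morphism, with the
sign making the triangle $A''[-1] \to A' \to A \to A''$ exact. For
$L(X) \subset L^c(X)$, this triangle is (\ref{tri}). \\[0.1cm]
(b)~Shifts are moved out of tensor products by the Koszul rule. In
particular, $C[-1] \otimes C'$ and $C \otimes C'[-1]$ are both identified
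with $(C \otimes C')[-1]$, compatibly with $\tau$. A morphism
$(C \otimes C')[-1] \to T$ thus yields
\[
f: C[-1] \longto (C')^\vee \quad \text{and} \quad
g: C \longto (C'[-1])^\vee \; .
\]
We identify $(C')^\vee[1]$ with $(C'[-1])^\vee$ so that $g = f[1]$. This
is the identification under which the dual of an exact triangle is exact
without insertion of a sign.
\end{Con}

\begin{Def}
A \emph{test scheme} is a smooth, quasi-projective scheme of pure
dimension. A complex of sheaves is \emph{free} if it is bounded above and
its terms are direct sums, possibly infinite, of sheaves $L(U)$ for test
schemes $U$. A morphism of complexes is an \emph{equivalence} if it
induces a quasi-isomorphism on sections over every test scheme.
\end{Def}

An equivalence is in particular a quasi-isomorphism of complexes of
sheaves. The derived tensor product of free complexes is computed
termwise, by $L(U) \otimes L(U') = L(U \times U')$ \cite[p.~206]{VSF}.
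We write $\Hom^\bullet$ for the complex of homomorphisms between two
complexes. The next lemma is the usual theory of projective resolutions.

\begin{Lemma} \label{res}
(a)~If $K$ is free, then $\Hom^\bullet(K, -)$ takes equivalences to
quasi-isomorphisms. \\[0.1cm]
(b)~Let $P$ be a free complex in degrees $\le 0$, and $F$ a sheaf. Every
morphism $P \to F$ factors as $P \subset N \to F$, where $N$ is obtained
by adding summands $L(U)$, for test schemes $U$, to the terms of $P$ in
degrees $\le 0$, and $N \to F$ is an equivalence. \\[0.1cm]
(c)~Given a second such factorization $P' \subset N' \to F$, every
morphism $P \to P'$ over $F$ extends to a morphism $N \to N'$ over $F$.
\end{Lemma}

\begin{proof}
Morphisms out of $L(U)$ are sections over $U$. In each case we use
descending induction on the degree. For (a), the cone of an equivalence
has exact sections over test schemes, so a morphism from $K$ to any shift
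of this cone admits a null-homotopy, built summand by summand. For (b),
add a summand $L(U)$ for each cocycle over $U$ of the augmented complex
constructed so far, and map it to this cocycle. For (c), define the
morphism on each added summand $L(U)$ using exactness of the augmented
complex $N'(U) \to F(U) \to 0$.
\end{proof}


\section{Duality for smooth schemes}
\label{2}

The construction of $\mu_X$ is based on the following result
\cite[Thm.~IV.7.4]{VSF}.

\begin{Thm}[Friedlander--Voevodsky] \label{FV}
Let $W$ be a test scheme of dimension $m$, let $Y$ be a scheme, and
$r \ge 0$. The inclusion of sheaves
$\CD: z(Y,r)(- \times W) \hookrightarrow z(W \times Y, r+m)$ induces a
quasi-isomorphism
\[
\uC_* z(Y,r)(W) \longto \uC_* z(W \times Y, r+m)(\Spec k) \; .
\]
\end{Thm}

For a test scheme $W$, put
\[
G_W := \uC_* z(W \times \BA^n, \dim W) \; , \qquad
E(W) := G_W(\Spec k) \; .
\]
Both are contravariant for open immersions, by restriction of cycles.

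\begin{Cor} \label{three}
For test schemes $U$ and $V$, the inclusions
\[
T(U \times V) \; \subset \; G_V(U) \; \subset \; E(U \times V)
\]
are quasi-isomorphisms.
\end{Cor}

\begin{proof}
Theorem~\ref{FV} applies to the second inclusion, with $W = U$ and
$Y = V \times \BA^n$. It also applies to the composite, with
$W = U \times V$ and $Y = \BA^n$.
\end{proof}

In degree $-q$, all three complexes consist of cycles of codimension $n$
on $\Delta^q \times U \times V \times \BA^n$. They are required to be
equidimensional over $\Delta^q \times U \times V$, over
$\Delta^q \times U$, and over $\Delta^q$, respectively. \\

Since $X$ need not be quasi-projective, choose a finite covering
$\FV = \{V_i\}$ of $X$ by quasi-projective open sub-schemes, and put
$V_I := \bigcap_{i \in I} V_i$. Let $P$ be the alternating \v{C}ech
complex, with $\bigoplus_{|I| = q+1} L(V_I)$ in degree $-q \le 0$. It is
free, and $P \to L(X)$ is a quasi-isomorphism \cite[Prop.~V.3.1.3]{VSF}.
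Let
\[
\CD: H \hookrightarrow G
\]
be the inclusion of total \v{C}ech complexes obtained from the inclusions
$T(- \times V_I) \subset G_{V_I}$. We take the signs for which $H$ is the
internal $\Hom$ from $P$ to $T$, so that
\[
\Hom^\bullet(K,H) = \Hom^\bullet(K \otimes P, T)
\]
for free $K$. By Corollary~\ref{three}, $\CD$ is an equivalence. Pull-back
of cycles along the projections $V_i \times \BA^n \to X$ defines a
morphism of complexes $\pi: L^c(X) \to G$. Voevodsky's isomorphism
\cite[Thm.~V.4.3.7~3.]{VSF} is the composite
\[
\mu_X: \Mcgm(X) \stackrel{\pi}{\longto} G
\stackrel{\CD^{-1}}{\longto} H \longto \Mgm(X)^\vee \; ,
\]
whose last arrow is adjoint to evaluation $H \otimes P \to T$. If $X$ is
quasi-projective, one can take $\FV = \{X\}$, hence $P = L(X)$ and
$G = G_X$. The covering serves only to extend $\CD^{-1}$ to all smooth
schemes by Mayer--Vietoris (cf.~\cite[Thm.~IV.8.2]{VSF}). \\

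Let us make the pairing of $\mu_X$ explicit. Factor
$P \to L(X) \subset L^c(X)$ as
\[
P \subset N \stackrel{\rho}{\longto} L^c(X)
\]
according to Lemma~\ref{res}~(b). By Lemma~\ref{res}~(a), the inclusion
\begin{equation} \label{qis1}
\Hom^\bullet(N \otimes P, T) = \Hom^\bullet(N,H) \; \subset \;
\Hom^\bullet(N,G)
\end{equation}
is a quasi-isomorphism. The cocycle $\pi\rho$ on the right therefore
determines a homotopy class
\[
p: N \otimes P \longto T \; .
\]
By construction, $p$ is the pairing corresponding to $\mu_X$.


\section{Auto-duality}
\label{3}

Put $\nu_X := \mu_X^\vee : \Mgm(X) \isoto \Mcgm(X)^\vee$. Here is the
statement of \cite[Thm.~6.1]{W}.

\begin{Thm}[Auto-duality] \label{main}
To every smooth scheme $X$ of pure dimension $n$, one can attach
canonically an isomorphism
\[
\eta_X : \dMgm(X) \isoto \dMgm(X)^*(n)[2n-1]
\]
with the following properties. \\[0.1cm]
(a)~$\eta_X = \eta_X^*(n)[2n-1]$. \\[0.1cm]
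(b)~The diagram
\[
\xymatrix@C+15pt{
\dMgm(X) \ar[r]^-{\eta_X} \ar[d]_{\alpha} &
\dMgm(X)^\vee[-1] \ar[d]^{\gamma^\vee} \\
\Mgm(X) \ar[r]^-{\nu_X} \ar[d]_{\beta} &
\Mcgm(X)^\vee \ar[d]^{\beta^\vee} \\
\Mcgm(X) \ar[r]^-{\mu_X} \ar[d]_{\gamma} &
\Mgm(X)^\vee \ar[d]^{\alpha^\vee} \\
\dMgm(X)[1] \ar[r]^-{\eta_X[1]} &
\dMgm(X)^\vee
}
\]
is a morphism of exact triangles.
\end{Thm}

Keep the complexes $P \subset N$ of Section~\ref{2}, and put
\[
S := N \otimes P + P \otimes N \; \subset \; N \otimes N \; .
\]
The inclusion $P \subset N$ is termwise split, so the two summands meet in
$P \otimes P$. The essential step is to glue $p$ to its transpose.

\begin{Prop} \label{key}
The diagonal of $X$ determines a homotopy class $s: S \to T$ such that
$s \tau = s$ and $s|_{N \otimes P} = p$.
\end{Prop}

\begin{proof}
The complex $\Hom^\bullet(P \otimes P, T)$ is the total complex of the
finitely many $T(V_I \times V_J)$. Its differential and its involution
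$e \mapsto e\tau$ involve only signs, face maps, restrictions to open
sub-schemes, and the exchange $V_I \times V_J \cong V_J \times V_I$. The
same formulae therefore define a total complex $E$ of the
$E(V_I \times V_J)$, with an involution $e \mapsto e\tau$. By
Corollary~\ref{three}, we have quasi-isomorphisms
\begin{equation} \label{qis2}
\Hom^\bullet(P \otimes P, T) \; \subset \; \Hom^\bullet(P,G)
\; \subset \; E \; .
\end{equation}
Consider the commutative square
\begin{equation} \label{square}
\vcenter{\xymatrix{
\Hom^\bullet(N \otimes P, T)^{\oplus 2} \ar[r]^-{\varphi} \ar[d] &
\Hom^\bullet(P \otimes P, T) \ar[d] \\
\Hom^\bullet(N,G)^{\oplus 2} \ar[r]^-{\psi} & E
}}
\end{equation}
in which $\varphi$ and $\psi$ both send $(f,g)$ to
$f|_P - (g|_P)\tau$; here $|_P$ denotes restriction from $N$ to $P$. The
vertical maps are quasi-isomorphisms by (\ref{qis1}) and (\ref{qis2}).
Since $P \subset N$ is termwise split, $\varphi$ is surjective, with
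kernel $\Hom^\bullet(S,T)$. Hence
\[
\Hom^\bullet(S,T) \longto \cone(\psi)[-1] \; , \quad
t \longmapsto \bigl( t|_{N \otimes P} \, , \,
(t\tau)|_{N \otimes P} \, , \, 0 \bigr)
\]
is a quasi-isomorphism. It carries the involution $t \mapsto t\tau$ to the
involution $(f,g,e) \mapsto (g,f,-e\tau)$.

The element $\pi\rho|_P$ of $E$ is the family of cycles
\[
\bigl( \Delta \cap (V_i \times V_j) \bigr) \times \BA^n \; ,
\]
placed in \v{C}ech and simplicial degrees zero, where
$\Delta \subset X \times X$ is the diagonal. This family is fixed by
$\tau$. Thus $(\pi\rho, \pi\rho, 0)$ is a cocycle of $\cone(\psi)[-1]$.
Define $s \in H^0 \Hom^\bullet(S,T)$ as the corresponding class. The
cocycle is fixed by the involution, so $s\tau = s$. Its first component is
$\pi\rho$, so $s|_{N \otimes P} = p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $C := N/P$. The morphism $\rho$ identifies (\ref{tri}) with the
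triangle $C[-1] \to P \to N \to C$. We have a morphism of termwise split
exact sequences
\begin{equation} \label{ses}
\vcenter{\xymatrix{
0 \ar[r] & P \otimes N \ar[r] \ar[d] & N \otimes N \ar[r] \ar@{=}[d] &
C \otimes N \ar[r] \ar[d]^{\id \otimes \gamma} & 0 \\
0 \ar[r] & S \ar[r] & N \otimes N \ar[r] & C \otimes C \ar[r] & 0
}}
\end{equation}
Using the lower one, define
\[
\lambda: (C \otimes C)[-1] \stackrel{\partial}{\longto} S
\stackrel{s}{\longto} T \; .
\]
Its source and target lie in the full sub-category $\DeffgM$ of $\DM$. Let
$\eta_X: C[-1] \to C^\vee$ be the morphism in $\DgM$ corresponding to
$\lambda$, read as a pairing on $C[-1] \otimes C$.

\emph{Symmetry.} The involution $\tau$ acts on the lower sequence of
(\ref{ses}), and fixes $s$. It therefore fixes $\lambda$. Thus
$\eta_X^\vee$ corresponds to $\lambda$, read as a pairing on
$C \otimes C[-1]$. By Convention~\ref{signs}~(b), this means that
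$\eta_X^\vee = \eta_X[1]$, which is (a).

\emph{The diagram.} By Proposition~\ref{key}, the pairings of $\mu_X$ and
$\nu_X$ are the restrictions of $s$ to $N \otimes P$ and $P \otimes N$.
Both composites in the middle square therefore correspond to
$s|_{P \otimes P}$. Naturality of $\partial$ in (\ref{ses}) gives
\[
\lambda \circ (\id \otimes \gamma) =
s|_{P \otimes N} \circ (\alpha \otimes \id) :
C[-1] \otimes N \longto T \; ,
\]
that is, $\gamma^\vee \circ \eta_X = \nu_X \circ \alpha$. This is the
upper square. Dualizing it and using (a), we get
$\eta_X[1] \circ \gamma = \alpha^\vee \circ \mu_X$, which is the lower
square. This proves (b). As $\mu_X$ and $\nu_X$ are isomorphisms, so is
$\eta_X$, by the five lemma.

\emph{Independence of choices.} We chose only $\FV$ and $(N,\rho)$. Let
$\FV'$ and $(N',\rho')$ be a second choice. Comparing both with a choice
for $\FV \cup \FV'$, we may assume that $\FV \subset \FV'$. By
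Lemma~\ref{res}~(c), the inclusion $P \subset P'$ extends to a morphism
$N \to N'$ over $L^c(X)$. Restriction maps the square (\ref{square}) of
the second choice to that of the first, and sends $\pi'\rho'$ to
$\pi\rho$. Hence $s'$ restricts to $s$, and $\lambda'$ to $\lambda$. The
morphism $C \to C'$ lies over $L^c(X)/L(X)$, so it induces the identity of
$\dMgm(X)[1]$. The two choices thus give the same $\eta_X$.
\end{proof}

\begin{Rem}
We have not compared $\eta_X$ with the isomorphism constructed in
\cite{W} from a compactification. No such comparison is needed for the
application made there: localization for the boundary motive
\cite[Sect.~7]{W} uses only the statement of Theorem~\ref{main}.
\end{Rem}


\end{document}
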